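\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\0}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}

\begin{document}

\title[Pointwise-periodic maps of tree-like continua]
{Pointwise-periodic, distal and recurrent maps of tree-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pointwise-periodic self-mapping of a tree-like
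continuum has a fixed point, and that its fixed points form a
continuum. This settles the case left open by Fugate and McLean in
1981. We obtain the same conclusion for distal groups of
homeomorphisms and for recurrent (uniformly rigid) maps of tree-like
continua, and for pointwise-periodic maps of non-separating plane
continua. In particular, a pointwise-periodic map of a chainable
continuum, such as the pseudo-arc, is periodic.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

Fixed point theorems for one-dimensional continua are of two kinds. In
those of the first kind the map is arbitrary and the space is special.
Thus, every continuous self-mapping has a fixed point if the continuum
is chainable \cite{ham51}, or if it is tree-like and hereditarily
decomposable \cite{man76}. Whether being tree-like is enough was a
well-known question \cite{bin69} until Bellamy \cite{bel80} found a
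counterexample. By \cite{fm77} the map in such an example can be taken
to be a homeomorphism, and Minc \cite{min96} constructed a
homeomorphism of a tree-like continuum without any periodic points.

In theorems of the second kind one keeps all tree-like continua and
restricts the map. For instance, Hagopian \cite{hag98} proved that
deformations of tree-like continua have fixed points. The situation in
the plane is similar. The classical plane fixed point problem asks
whether every self-mapping of a non-separating plane continuum has a
fixed point. The answer is affirmative for maps which extend to
homeomorphisms of the plane \cite{cl51, bel78} and for some other maps
defined on the plane \cite{bfmot13}. In this paper the restrictions
on the map are dynamical, and no extension is assumed to exist.

\begin{dfn}[Tree-like continua]\label{d:treelike}
A \emph{continuum} is a \emph{non-empty} compact connected metric
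space; we denote the metric by $d$. A \emph{tree} is a finite
connected graph without cycles. A continuum is \emph{tree-like} if for
every $\e>0$ it has a continuous map to a tree with all fibers of
diameter less than $\e$; if arcs can serve as these trees, it is
\emph{chainable}. A continuum is \emph{irreducible} if some two of its
points lie in no proper subcontinuum. A continuum $X\subset \R^2$ is
\emph{non-separating} if $\R^2\sm X$ is connected.
\end{dfn}

Subcontinua of tree-like continua are tree-like. Non-degenerate
chainable continua and indecomposable continua are irreducible (see
\cite{nad92}). Unlike a dendrite, a tree-like continuum may have no
arcs and no cutpoints; the pseudo-arc is the standard example.

\begin{dfn}[Pointwise-periodic maps]\label{d:pp}
For a continuous map $f:X\to X$ put $F_n(f)=\{x: f^n(x)=x\}$. The map
is \emph{periodic} if $F_n(f)=X$ for some $n\ge 1$, and
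\emph{pointwise-periodic} if $\bigcup_{n\ge 1}F_n(f)=X$. For a group
$G$ of homeomorphisms of $X$, let $\Fix(G)$ be the set of points fixed
by all elements of $G$. A set $A$ is \emph{invariant} if $g(A)=A$ for
all $g\in G$. It is \emph{minimal} if it is closed, non-empty,
invariant, and has no proper subset with these properties.
\end{dfn}

A pointwise-periodic map of a compact metric space is a bijection, and
hence a homeomorphism. The closest predecessor of our results is the
following theorem, whose first part extends work of P.~A.~Smith.

\begin{thm}[Fugate and McLean \cite{fm81}]\label{t:fm}
The fixed points of a periodic homeomorphism of a tree-like continuum
form a continuum. The same is true for the common fixed points of a
compact group of homeomorphisms.
\end{thm}

Fugate and McLean went on to pointwise-periodic homeomorphisms, but
obtained a fixed point only under additional assumptions. This left
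the following problem, which as far as we know has remained open:
\emph{does every pointwise-periodic homeomorphism of a tree-like
continuum have a fixed point?} On a connected manifold a
pointwise-periodic homeomorphism is periodic \cite{mon37}. On other
continua such maps can be much more complicated (see \cite{dkp26}),
and already on a fan they need not belong to a compact group.

\begin{example}\label{e:fan}
For $n\ge 1$ and $0\le j<2n$ let $I_{n,j}\subset \C$ be a segment
issuing from $0$, of length $1-\min(j, 2n-j)/(2n)$. Choose the
arguments of these segments distinct and in
$(\frac1{n+1}, \frac1n)$. Let $X$ be the union of $[0,1]$ and all
$I_{n,j}$. Let $f$ be the identity on $[0,1]$ and map $I_{n,j}$
linearly onto $I_{n,j+1}$, with $j$ taken modulo $2n$ and $f(0)=0$.
Then $f$ is continuous and pointwise-periodic. For large $n$ the tip of
$I_{n,0}$ is close to the fixed point $1$, while its $f^n$-image is
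close to $\frac12$. So the iterates of $f$ are not equicontinuous.
\end{example}

Much more is known if the space has enough arcs. Recall that $f$ is
\emph{pointwise-recurrent} if every point returns arbitrarily close to
itself. Extending a theorem of Naghmouchi \cite{nag13} on dendrites,
Blokh \cite{blo15} described all pointwise-recurrent maps of uniquely
arcwise connected locally arcwise connected spaces. For such a map the
sets $F_n(f)$ are non-empty and connected, all cutpoints are periodic,
and in the compact case all other points are periodic or belong to
adding machines. We carry a part of this picture over to spaces
without arcs, for two classical kinds of pointwise-recurrent maps.

\begin{dfn}[Distal and recurrent maps]\label{d:distal}
A group $G$ of homeomorphisms of $X$ is \emph{distal} if
$\inf_{g\in G}d(g(x), g(y))>0$ whenever $x\ne y$. A homeomorphism is
\emph{distal} if it generates a distal group. A continuous map $f$ is
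\emph{recurrent} \cite{ot90}, or \emph{uniformly rigid} \cite{gm89},
if $f^{q_k}$ converges uniformly to the identity for some sequence
$q_k\to\infty$.
\end{dfn}

Compact groups and pointwise-periodic homeomorphisms are distal. In
general neither of the two properties in Definition~\ref{d:distal}
implies the other. By an \emph{adding machine} we mean an infinite
inverse limit of cyclic permutations of finite sets. Our first theorem
solves the problem above and contains Theorem~\ref{t:fm}, which is not
used in the proof.

\begin{thm}\label{t:distal}
Let $X$ be a tree-like continuum. Then $\Fix(G)$ is a continuum for
every distal group $G$ of homeomorphisms of $X$. If $f:X\to X$ is a
distal homeomorphism, for example a pointwise-periodic one, then the
following holds.
\begin{enumerate}
\item The set $F_n(f)$ is a continuum for every $n$. In particular,
$f$ has a fixed point.
\item Every point of $X$ is periodic or belongs to an adding machine.
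\item If $f$ is pointwise-periodic and $X$ is irreducible (e.g.,
chainable or indecomposable), then $f$ is periodic.
\end{enumerate}
\end{thm}

Claim (3) is an analog of Montgomery's theorem. It applies to the
pseudo-arc, which has periodic homeomorphisms of every period
\cite{lew83}.

\begin{thm}\label{t:recurrent}
If $f$ is a recurrent map of a tree-like continuum, then $F_n(f)$ is a
continuum for every $n$. In particular, $f$ has a fixed point.
\end{thm}

The third theorem solves the plane fixed point problem for
pointwise-periodic maps.

\begin{thm}\label{t:plane}
If $f$ is a pointwise-periodic map of a non-separating plane
continuum, then $F_n(f)$ is a non-separating continuum for every $n$.
In particular, $f$ has a fixed point.
\end{thm}

Let us explain the approach, which has a parallel in \cite{blo15}. There
recurrence is used only on the level of components: one removes a
cutpoint and asks to which component of the rest a point returns.
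Periodic points are then found by projecting the dynamics onto a finite
tree. We have neither cutpoints nor subtrees, so we remove an invariant
open set instead. Recurrence forces the components of the rest to move
in finitely many blocks (Lemma~\ref{l:clopen}). The blocks can be
arranged along a finite tree on which the group acts
(Lemma~\ref{l:nerve}), and fixed vertices of these trees give a smaller
invariant continuum (Lemma~\ref{l:key}). A recurrent map may have no
suitable invariant open sets. In that case we project a whole segment
of each orbit to a tree and work in a complex of cyclic sequences of
points of the tree (Lemma~\ref{l:almost}).

The examples of Bellamy and Minc show that some assumption on the map
is needed. Nor can tree-likeness be replaced by hereditary
unicoherence, the obvious arc-free substitute for unique arcwise
connectedness. Indeed, the dyadic solenoid is hereditarily unicoherent,
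and the translation by an element of order three is a periodic
homeomorphism of it without fixed points.

\section{Tree-like continua and their invariant covers}\label{s:covers}

We rely upon the following standard property, which says that our
continua have trivial shape.

\smallskip

\noindent\textbf{Property A.} \emph{Let $X$ be a tree-like continuum
or a non-separating plane continuum. Then every continuous map of $X$
to a finite polyhedron is null-homotopic.}

\smallskip

Indeed, in the first case the map factors up to homotopy through a
tree, and in the second case it extends over a topological disk
containing $X$. By the homotopy lifting property, every such map lifts
to the universal cover of the component containing its image. Since $X$
is connected, two lifts which agree at one point coincide.

We also need two basic facts about distal actions. A \emph{factor map}
is a continuous equivariant surjection of compact metric spaces.

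\begin{thm}[{\cite{ell58, fur63}; see also \cite[Chapters 5, 7]{aus88}}]
\label{t:ef}
Let a countable group act distally on a compact metric space $S$.
\begin{enumerate}
\item The closure of every orbit is a minimal set.
\item Suppose that $S$ is minimal and $p:S\to B$ is a factor map which
is not one-to-one. Then $p=p_2\circ p_1$, where $p_1$ is an open factor
map and $p_2$ is a non-trivial isometric extension. In particular,
every fiber of $p_2$ is homeomorphic to $H/H_0$, where $H$ is a compact
group and $H_0\ne H$ is a closed subgroup.
\end{enumerate}
\end{thm}

\noindent\textbf{Standing Assumption.} \emph{Throughout this section
$X$ is a tree-like continuum or a non-separating plane continuum, and
$G$ is a finitely generated distal group of homeomorphisms of $X$.}

\smallskip

The first lemma supplies the open sets which we are going to remove.

\begin{lem}\label{l:baire}
Let $S\subsetneq X$ be non-empty, closed and invariant. Then there is
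a non-empty open invariant set $U$ with $\ol U\cap S=\0$.
\end{lem}

\begin{proof}
If $x\notin S$, then the closure of the orbit of $x$ is minimal and
hence disjoint from $S$. Thus the open set $X\sm S$ is the union of the
closed invariant sets
\[
\{x: \dist(g(x), S)\ge 1/k \text{ for all } g\in G\},\qquad k\ge 1.
\]
By the Baire theorem one of them has non-empty interior. Take this
interior for $U$.
\end{proof}

By a \emph{partition} of a compact set $Y$ we mean a finite partition
into non-empty sets which are closed and open in $Y$. It is
\emph{invariant} if $G$ permutes its members. The next lemma is a form
of the theorem that finitely generated distal groups act
equicontinuously on zero-dimensional compacta (see \cite{ell58,
agw07}). We include the short proof.

\begin{lem}\label{l:clopen}
Every partition $\Pc$ of a closed invariant set $Y\subset X$ is refined
by an invariant partition.
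\end{lem}

\begin{proof}
The set $A=\bigcup_{P\in \Pc}P\times P$ is closed and open in
$Y\times Y$, and $G$ acts distally on $Y\times Y$. Let $A^*$ be the set
of pairs whose whole orbit lies in $A$. This is an invariant
equivalence relation on $Y$. It suffices to show that $A^*$ is open,
since then its classes form the desired partition.

Let $|g|$ be the word length with respect to a finite symmetric set of
generators. Suppose that $a_n\notin A^*$ and $a_n\to a\in A^*$. Let
$g_n$ be a shortest element with $b_n=g_n(a_n)\notin A$. Since $A$ is
open, $|g_n|\to\infty$. We may assume that $b_n\to b\notin A$. The
closure of the orbit of $b$ is minimal and the complement of $A$ is
open. Hence there is $r$ such that every point of this orbit is sent
out of $A$ by an element of length at most $r$.

For large $n$ write $g_n=u_nv_n$ with $|u_n|=r+1$ and
$|v_n|=|g_n|-r-1$. Passing to a subsequence, assume that $u_n=u$ does
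not depend on $n$. Choose $w$ with $|w|\le r$ and
$wu^{-1}(b)\notin A$. Then $wv_n(a_n)=wu^{-1}(b_n)\notin A$ for large
$n$. As $|wv_n|<|g_n|$, this contradicts the choice of $g_n$.
\end{proof}

\begin{dfn}[Nerves]\label{d:nerve}
Let $X=Y\cup Z$ with $Y, Z$ closed and non-empty, and let $\Pc, \Qc$ be
partitions of $Y, Z$. Their \emph{nerve} is the bipartite graph whose
vertex set is the disjoint union of $\Pc$ and $\Qc$, and in which
$P\in\Pc$ and $Q\in\Qc$ are joined by an edge if $P\cap Q\ne\0$.
\end{dfn}

The nerve is connected because $X$ is. It may have cycles, but these
can be unwound without loss of invariance.

\begin{lem}\label{l:nerve}
Let $X=Y\cup Z$ with $Y, Z$ closed, non-empty and invariant. Then any
partitions $\Pc, \Qc$ of $Y, Z$ are refined by invariant partitions
whose nerve is a tree.
\end{lem}

\begin{proof}
By Lemma~\ref{l:clopen} we may assume that $\Pc$ and $\Qc$ are
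invariant. Let $\Gamma$ be their nerve and $\wt\Gamma$ its universal
cover. Call a pair $\psi=(\psi_Y, \psi_Z)$ of locally constant maps from
$Y$ and $Z$ to the vertices of $\wt\Gamma$ a \emph{marking} if
\begin{itemize}
\item $\psi_Y(x)$ lies over the member of $\Pc$ containing $x$, and
$\psi_Z(x)$ lies over the member of $\Qc$ containing $x$;
\item $\psi_Y(x)$ and $\psi_Z(x)$ are adjacent for all $x\in Y\cap Z$.
\end{itemize}

We claim that a marking exists. Choose $\eta>0$ so that any two
disjoint vertices of $\Gamma$, viewed as subsets of $X$, are more than
$2\eta$ apart. Give a vertex $W$ the weight
$\max(0, \eta-\dist(x, W))$ at $x\in X$. At each point either one
vertex or two adjacent vertices have positive weight. So the normalized
weights define a continuous map $\varphi:X\to\Gamma$, which sends every
$W$ into the open star of the vertex $W$. By Property A it has a lift
$\wt\varphi:X\to\wt\Gamma$. For $x\in P\in\Pc$ let $\psi_Y(x)$ be the
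unique vertex over $P$ whose open star contains $\wt\varphi(x)$, and
define $\psi_Z$ in the same way. These maps are locally constant. If
$x\in Y\cap Z$, then $\wt\varphi(x)$ lies on an edge with endpoints
$\psi_Y(x)$ and $\psi_Z(x)$. Thus $\psi$ is a marking.

Next, any other marking $\psi'$ differs from $\psi$ by a deck
transformation. Indeed, for $x\in Y$ there is a unique deck
transformation $\tau_Y(x)$ taking $\psi_Y(x)$ to $\psi'_Y(x)$, and for
$x\in Z$ we define $\tau_Z(x)$ likewise. A vertex of $\wt\Gamma$ has at
most one neighbor over a given vertex of $\Gamma$, so $\tau_Y=\tau_Z$
on $Y\cap Z$. Since $Y$ and $Z$ are closed, $\tau_Y$ and $\tau_Z$
together form a locally constant function on $X$. It is constant
because $X$ is connected.

Let $\Pc'$ and $\Qc'$ consist of the non-empty fibers of $\psi_Y$ and
$\psi_Z$. These partitions refine $\Pc$ and $\Qc$. Their nerve is a
connected subgraph of $\wt\Gamma$, and hence a tree. Finally, each
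$g\in G$ induces an automorphism of $\Gamma$; let $\wt g$ be a lift of
it to $\wt\Gamma$. Then $\wt g\circ\psi\circ g^{-1}$ is a marking whose
fibers are the $g$-images of the fibers of $\psi$. By the previous
paragraph it has the same fibers as $\psi$. So $\Pc'$ and $\Qc'$ are
invariant.
\end{proof}

We can now prove the main technical result of this section.

\begin{lem}\label{l:key}
Let $X=Y\cup Z$ with $Y, Z$ closed, non-empty and invariant. If no
component of $Y$ is invariant, then exactly one component of $Z$ is
invariant.
\end{lem}

\begin{proof}
A compact metric space has only countably many closed-open subsets, and
they separate its components. So Lemma~\ref{l:nerve} gives invariant
partitions $\Pc_n, \Qc_n$ of $Y, Z$, each refining the previous one,
such that their nerves $\Gamma_n$ are trees and any two components of
$Y$, or of $Z$, are eventually separated. The intersection of a nested
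sequence of members of the $\Pc_n$ is then a component of $Y$, and
similarly for $Z$.

The group $G$ acts on the finite tree $\Gamma_n$ and preserves its
central vertex or central edge. It also preserves the two classes of
vertices, so it fixes a vertex. The path between two fixed vertices is
fixed as well. Hence the fixed vertices span a non-empty subtree
$\Gamma'_n$.

An invariant member of $\Pc_{n+1}$ lies in an invariant member of
$\Pc_n$. If every $\Pc_n$ had an invariant member, K\"onig's lemma would
give a nested sequence of them, and hence an invariant component of
$Y$. So for large $n$ the tree $\Gamma'_n$ has no vertices in $\Pc_n$,
and therefore it is a single vertex $Q_n\in\Qc_n$. These sets are
nested, and their intersection is an invariant component of $Z$. Any
invariant component of $Z$ lies in an invariant member of $\Qc_n$, that
is, in $Q_n$ for all large $n$. This proves uniqueness.
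\end{proof}

Lemmas~\ref{l:baire} and \ref{l:key} say nothing if $X$ itself is
minimal. The last lemma excludes this. Its final step is a special case
of McLean's theorem \cite{mcl72} on images of tree-like continua.

\begin{lem}\label{l:minimal}
If $X$ is tree-like, then every minimal set $S\subset X$ is totally
disconnected.
\end{lem}

\begin{proof}
Suppose otherwise, and apply Theorem~\ref{t:ef}(2) to the map $p$ of
$S$ onto the space of its components. A component $K$ of $S$ is the
full $p_1$-preimage of a fiber of $p_2$. Hence $K$ has an open map onto
a coset space $H/H_0$ with more than one point. By the Peter--Weyl
theorem there is a closed normal subgroup $N$ such that $H/N$ is a Lie
group and $NH_0\ne H$. Thus we get an open map $r$ of $K$ onto the
closed manifold $H/NH_0$. This manifold is connected and is not a
point, so it contains a simple closed curve $C$, which we identify with
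the unit circle.

Put $A=r^{-1}(C)$. Then $r|_A:A\to C$ is open. Since $K$ is tree-like,
$\dim K\le 1$, and so $r|_A$ extends to a map $K\to C$
\cite[Theorem VI.4]{hw41}. By Property A we have $r|_A=e^{i\theta}$ for
a continuous function $\theta:A\to\R$. But then $r|_A$ is not open at a
point where $\theta$ attains its maximum, a contradiction.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

The intersection of a downward directed family of continua is a
continuum. By Zorn's lemma we can therefore choose, among the invariant
continua containing a given set, one which is minimal by inclusion.

\begin{proof}[Proof of Theorem~\ref{t:distal}]
Assume first that $G$ is finitely generated. Then the results of
Section~\ref{s:covers} apply to every invariant subcontinuum of $X$.

We claim that every invariant subcontinuum contains a point of
$\Fix(G)$. Inside the given subcontinuum choose an invariant continuum
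$M$ which has no proper invariant subcontinuum. Suppose that $M$ has a
proper non-empty closed invariant subset $S$. Lemma~\ref{l:baire} gives
a non-empty invariant set $U$, open in $M$, with $\ol U\cap S=\0$. Both
$\ol U$ and $M\sm U$ are proper non-empty closed invariant subsets of
$M$, and they cover $M$. By Lemma~\ref{l:key} one of them has an
invariant component, contrary to the choice of $M$. So $M$ is a minimal
set. By Lemma~\ref{l:minimal} it is a single point, and the claim
follows.

Now put $F=\Fix(G)\ne\0$ and let $L$ be minimal by inclusion among the
invariant continua containing $F$. Suppose that $L\ne F$. By
Lemma~\ref{l:baire} there is a non-empty invariant set $U$, open in
$L$, with $\ol U\cap F=\0$. By the claim no component of $\ol U$ is
invariant. By Lemma~\ref{l:key} exactly one component $C$ of $L\sm U$
is invariant. Every component of $L\sm U$ which meets $F$ is invariant,
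so $F\subset C\subsetneq L$. This contradicts the choice of $L$. Thus
$F=L$ is a continuum.

If $G$ is arbitrary, then $\Fix(G)$ is the intersection of the downward
directed family of the continua $\Fix(G')$, where $G'$ runs over the
finitely generated subgroups of $G$. Hence $\Fix(G)$ is a continuum.

Applying this to the group generated by $f^n$, we get (1). To prove
(2), let $S$ be the closure of the orbit of a point. It is minimal by
Theorem~\ref{t:ef}, and totally disconnected by Lemma~\ref{l:minimal}.
By Lemma~\ref{l:clopen} it has a refining sequence of invariant
partitions with mesh tending to zero. By minimality $f$ permutes the
members of each of them cyclically. So $S$ is a periodic orbit or an
adding machine. To prove (3), take points $x, y$ which lie in no proper
subcontinuum, and take $n$ with $x, y\in F_n(f)$. By (1), $F_n(f)=X$.
\end{proof}

We turn to the plane, where we use two classical theorems. A
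pointwise-periodic homeomorphism of a connected manifold is periodic
\cite{mon37}. A periodic homeomorphism of a connected manifold which is
the identity on a non-empty open set is the identity \cite{new31}.
Below $\bd$ and $\Int$ denote the boundary and the interior in $\R^2$.
By invariance of domain, a homeomorphism of a plane continuum $L$ onto
itself preserves $\bd(L)$ and permutes the components of $\Int(L)$.

\begin{lem}\label{l:boundary}
Let $g$ be a pointwise-periodic map of a plane continuum $L$, and let
$O$ be an open round disk which meets $\bd(L)$. If $g$ is the identity
on $O\cap\bd(L)$, then it is the identity on $O\cap L$.
\end{lem}

\begin{proof}
Let $\Omega$ be the union of $O$ and all components of $\Int(L)$ which
meet $O$. It is a connected open set, and
$\Omega\cap\bd(L)=O\cap\bd(L)$. If a component $D$ of $\Int(L)$ meets
$O$, then so does $\bd(D)\subset\bd(L)$, because $O\not\subset D$. The
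points of $O\cap \bd(D)$ are fixed, so $g(D)$ and $g^{-1}(D)$ also meet
$O$. Hence $g(\Omega\cap L)=\Omega\cap L$.

Extend $g|_{\Omega\cap L}$ by the identity on $\Omega\sm L$. Since $g$
fixes $\Omega\cap\bd(L)$ pointwise, we get a pointwise-periodic
homeomorphism of $\Omega$. It is the identity on the non-empty open set
$O\sm L$. By the two theorems just quoted it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Powers of $f$ are pointwise-periodic, so it suffices to consider
$F=F_1(f)$. Let $X$ be the given continuum. For a continuum
$C\subset X$ let $C^*$ be the union of $C$ and the bounded components
of $\R^2\sm C$. This is a non-separating continuum, and it lies in
every non-separating continuum containing $C$. If $C$ is invariant,
then so is $C^*$. Indeed, if $D$ is a bounded component of
$\R^2\sm C$, then $D\subset X$, and each of the sets $f^{\pm1}(D)$ is
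open, bounded, disjoint from $C$ and has its boundary in $C$.

The intersection of a nested family of non-separating continua is a
non-separating continuum. So we can choose $L\subset X$ minimal by
inclusion among the invariant non-separating continua containing $F$.
At this stage $F$ may be empty.

We claim that $\bd(L)\subset F$. Otherwise, by the Baire theorem
applied to $\bd(L)\sm F$, there are an open round disk $O$ and a number
$N$ such that
\[
\0\ne O\cap\bd(L)\subset F_N(f)\sm F.
\]
By Lemma~\ref{l:boundary}, $f^N$ is the identity on $O\cap L$. Pick
$x\in O\cap\bd(L)$. Its period $n$ divides $N$ and is at least $2$.
Take a neighborhood $V'\subset O\cap L$ of $x$, open in $L$, so small
that the closures of $V', f(V'), \dots, f^{n-1}(V')$ are pairwise
disjoint. Put
\[
V=\bigcap_{j=0}^{N/n-1}f^{nj}(V'),\qquad U=\bigcup_{i=0}^{n-1}f^i(V).
\]
Then $x\in V$ and $f^n(V)=V$, so $U$ is invariant and open in $L$. The
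set $\ol U$ consists of $n$ disjoint closed pieces which are permuted
cyclically. Hence it misses $F$, differs from $L$, and has no invariant
component. By Lemma~\ref{l:key} the set $L\sm U$ has exactly one
invariant component $C$, and so $F\subset C$.

A small disk around $x$ misses $C$ and meets the connected unbounded
set $\R^2\sm L$. Therefore $x\notin C^*$. Thus
$F\subset C^*\subsetneq L$, contrary to the choice of $L$. This proves
the claim. Applying Lemma~\ref{l:boundary} to a disk containing $L$, we
see that $L\subset F$. So $F=L$.
\end{proof}

Theorem~\ref{t:recurrent} will follow from a statement about a single
iterate, with constants independent of the map. The complex $K$ in its
proof is modeled on the discretized configuration spaces of graphs of
Abrams \cite{abr00}. We use the following facts from \cite{bh99}. If
all vertex links of a finite connected cube complex are flag complexes,
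then its universal cover is a $\mathrm{CAT}(0)$ space (II.5.20 and
II.4.1). In such a space any two points are joined by a unique geodesic
(II.1.4). If a group acts on it properly and cocompactly by isometries,
then every element of the group fixes a point or translates a geodesic
line (II.6.10 and II.6.8).

\begin{lem}\label{l:almost}
Let $X$ be a tree-like continuum and let $\e>0$. Then there is
$\delta>0$ with the following property. Suppose that $f:X\to X$ is
continuous, $q\ge 2$, and $d(f^q(x), x)<\delta$ for all $x$. Put
$A_\e=\{x: d(x, f(x))<\e\}$. Then
\begin{enumerate}
\item $A_\e\ne\0$;
\item any two fixed points of $f$ are joined by a finite sequence of
points of $A_\e$ in which consecutive points are less than $\e$ apart.
\end{enumerate}
\end{lem}

\begin{proof}
Take a map $\pi$ of $X$ to a tree $T$ with fibers of diameter less than
$\e$. Let $\rho$ be the path metric on $T$ in which all edges have
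length $1$. By compactness, after subdividing the edges finely enough
and rescaling, we have
\begin{equation}\label{e:scale}
\rho(\pi(x), \pi(y))\le 5\quad\Longrightarrow\quad d(x, y)<\e .
\end{equation}
Choose $\delta$ so that $d(x, y)<\delta$ implies
$\rho(\pi(x), \pi(y))\le 1$. Let $f$ and $q$ be as in the statement.

Say that a pair $(s, t)\in T\times T$ is \emph{$c$-close to $x\in X$}
if $\rho(s, \pi(x))\le c$ and $\rho(t, \pi f(x))\le c$. Let $R$ be the
smallest subcomplex of $T\times T$ which contains all pairs $1$-close
to points of $X$. Then every pair in $R$ is $2$-close to a point of
$X$. Put
\[
K=\{(t_0, \dots, t_{q-1})\in T^q: (t_i, t_{i+1})\in R
\text{ for all } i \bmod q\}.
\]
This is a subcomplex of the cube complex $T^q$: a product of cells
$e_0\times\dots\times e_{q-1}$ lies in $K$ if and only if
$e_i\times e_{i+1}\subset R$ for all $i \bmod q$. The shift
$\sigma(t_0, \dots, t_{q-1})=(t_1, \dots, t_{q-1}, t_0)$ is an
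automorphism of $K$.

All vertex links of $K$ are flag complexes. Indeed, an edge of $K$ at a
vertex $v$ moves one coordinate of $v$ along an edge of $T$. Several
such edges span a cube of $K$ if and only if they move distinct
coordinates and the resulting product of cells satisfies the conditions
above. Each condition involves only two coordinates. So the edges span
a cube as soon as any two of them span a square.

Define $\Phi(x)=(\pi(x), \pi f(x), \dots, \pi f^{q-1}(x))$. Let
$\gamma_x(s)$, $0\le s\le 1$, run with constant speed along the arc
from $\pi(x)$ to $\pi f^q(x)$. This arc has length at most $1$. Put
\[
H_s(x)=(\pi f(x), \dots, \pi f^{q-1}(x), \gamma_x(s)).
\]
The pair $(\pi f^{q-1}(x), \gamma_x(s))$ is $1$-close to $f^{q-1}(x)$,
and the pair $(\gamma_x(s), \pi f(x))$ is $1$-close to $x$. Hence
$H_s(x)\in K$. Since $H_0=\sigma\circ\Phi$ and $H_1=\Phi\circ f$, we
see that $\Phi(X)\subset K$, and that the component $K_0$ of $K$
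containing $\Phi(X)$ is $\sigma$-invariant. The path $s\mapsto H_s(x)$
has length at most $1$, and it is constant if $f(x)=x$.

Let $\wt K$ be the universal cover of $K_0$ with its $\mathrm{CAT}(0)$
metric $D$. By Property A the map $\Phi$ has a lift
$\wt\Phi:X\to\wt K$. Lift the homotopy $H$ so that
$\wt H_1=\wt\Phi\circ f$. Then $\wt H_0$ is a lift of
$\sigma\circ\Phi$. Since $X$ is connected,
$\wt H_0=\wt\sigma\circ\wt\Phi$ for some lift $\wt\sigma$ of $\sigma$,
which is an isometry of $\wt K$. Thus
\begin{equation}\label{e:equiv}
D(\wt\sigma\wt\Phi(x), \wt\Phi f(x))\le 1\quad\text{for all } x\in X,
\end{equation}
and $\wt\sigma$ fixes $\wt\Phi(x)$ whenever $f(x)=x$.

(1) We claim that $\wt\sigma$ moves some point by at most $1$. The
lifts of all powers of $\sigma$ form a group which acts on $\wt K$
properly and cocompactly. So either $\wt\sigma$ has a fixed point, or it
translates a geodesic line by some distance $a$. In the latter case take
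$y$ on this line and any $x\in X$. By \eqref{e:equiv} and induction,
$D(\wt\sigma^n\wt\Phi(x), \wt\Phi f^n(x))\le n$. Therefore
\[
na=D(y, \wt\sigma^n(y))\le 2D(y, \wt\Phi(x))+\diam\,\wt\Phi(X)+n
\]
for all $n$. As $\wt\Phi(X)$ is compact, $a\le 1$, and the claim
follows.

Let $(t_0, \dots, t_{q-1})\in K_0$ be the image of a point moved by at
most $1$. The projection of $\wt K$ to the coordinate $t_0$ does not
increase distances, so $\rho(t_0, t_1)\le 1$. The pair $(t_0, t_1)\in R$
is $2$-close to some $z\in X$. Then $\rho(\pi(z), \pi f(z))\le 5$, and
$z\in A_\e$ by \eqref{e:scale}.

(2) Let $x$ and $x'$ be fixed points of $f$. Then $\wt\sigma$ fixes
$\wt\Phi(x)$ and $\wt\Phi(x')$, and hence every point of the geodesic
between them. The image of this geodesic in $K$ consists of constant
sequences. So there is a path in $T$ from $\pi(x)$ to $\pi(x')$ all of
whose points $t$ satisfy $(t, t)\in R$. On this path choose points
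$\pi(x)=s_0, s_1, \dots, s_m=\pi(x')$ with $m\ge 1$ and
$\rho(s_j, s_{j+1})\le 1$. Choose $z_j\in X$ so that $(s_j, s_j)$ is
$2$-close to $z_j$, taking $z_0=x$ and $z_m=x'$. Then
\[
\rho(\pi(z_j), \pi f(z_j))\le 4,\qquad
\rho(\pi(z_j), \pi(z_{j+1}))\le 5 .
\]
By \eqref{e:scale} the sequence $z_0, \dots, z_m$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:recurrent}]
By the triangle inequality
\[
\sup_x d(f^{nq}(x), x)\le n\sup_x d(f^q(x), x),
\]
so all powers of $f$ are recurrent. Hence it suffices to consider
$F=F_1(f)$. Lemma~\ref{l:almost} applies to $f$ for every $\e>0$. By
its first part and compactness, $F\ne\0$.

Suppose that $F$ is the union of two non-empty closed sets $F', F''$ at
distance $3\eta>0$ from each other. By compactness there is $\e<\eta$
such that $A_\e$ lies in the $\eta$-neighborhood of $F$. Then no
sequence in $A_\e$ with steps less than $\e$ leads from $F'$ to $F''$.
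This contradicts Lemma~\ref{l:almost}(2). So $F$ is connected.
\end{proof}

We close by pointing out what is not proved here. We do not know
whether every pointwise-recurrent map of a tree-like continuum has a
fixed point. In particular, we do not know whether a non-degenerate
tree-like continuum can be a minimal set of a homeomorphism; by
Theorems~\ref{t:distal} and \ref{t:recurrent} such a homeomorphism
would be neither distal nor recurrent. Likewise, for non-separating
plane continua with non-empty interior our arguments cover
pointwise-periodic maps only.

\end{document}
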